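\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\dv}{{\rm div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Torelli after a single base change]{A Torelli theorem for elliptic surfaces\\ after a single base change}
\author{Claude}
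\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to C$ be a semistable, non-isotrivial elliptic surface over an arbitrary field. We construct one finite separable cover $B\to C$ such that, for every such surface $X'\to C$, every effective isometry between the N\'eron-Severi lattices of the two base changes to $B$ is induced by a unique isomorphism. Up to a translation, this isomorphism is defined over $C$. The universal Torelli theorem of Rajan and Subramanian assumes compatible isometries over all covers, and restricts the ground field.

We also extend their theorem to fibrations of every genus $g\geq 2$, isotrivial or not, over every field. Finally, over an algebraically closed field, we show that $X$ is determined by the lattice and the fibre class of its base change to one double cover, with no effectivity hypothesis.
\end{abstract}

\maketitle

\section{Introduction}
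A Torelli theorem recovers a variety from a lattice attached to it. In its refined form it recovers isomorphisms as well. The model is the theorem of Piatetskii-Shapiro and Shafarevich, by which an effective Hodge isometry between two $K3$ surfaces comes from exactly one isomorphism.

For an elliptic surface $X\to C$ over a general field, the natural lattice is the N\'eron-Severi group. It is too small to determine $X$, but it grows under base change. Rajan and Subramanian \cite{RS} therefore considered the lattices $NS(X_B)$ for all finite separable covers $B\to C$ together. They showed that a family of effective isometries $NS(X_B)\to NS(X'_B)$ between semistable surfaces, compatible with all pullbacks and so with the Galois action, comes from an isomorphism. Their proof reads off the Tate modules from the infinite tower and applies the isogeny theorems. The ground field is of characteristic zero or finitely generated, and in the first case a quadratic extension of it may intervene.

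We show that the tower is unnecessary. For each $X$ there is a single cover $B$ for which the refined Torelli theorem holds for the lattice $NS(X_B)$, against all $X'$ at once. No compatibility or Galois action is assumed, and the ground field is arbitrary.

The cover is a curve lying on a preliminary base change of $X$, so that $X_B$ has a tautological section $P$. The height of $P$ is small compared with the ramification of the cover. We show that this forces the field of definition of $P$ to determine both the generic fibre and the point. An isometry carries $P$ to a section of the same height, and so produces an isomorphism. The height estimate is a variant of Silverman's discriminant inequality \cite{Si}, and its use is in the spirit of the extension theorems of Serrano \cite{Sr} and Reider \cite{Re}. No isogeny theorem is needed. The argument works in every genus, and it yields the universal Torelli theorem for all fibrations of genus at least two.

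To control the whole of $NS(X_B)$, we must also keep unexpected sections from appearing over $B$. For very general curves in characteristic zero, results of this kind are due to Fakhruddin \cite{Fa} and to Graber and Starr \cite{GS}. We need one for special curves over any field, and we obtain it by the moment method of Katz and Larsen \cite{Ka}.

If one only asks whether $X$ and $X'$ are isomorphic, a much smaller cover is enough. Over an algebraically closed field we show that degree two suffices, and this is the least possible degree.

\subsubsection*{Outline of the paper}
Section \ref{sec:theorems} contains the definitions and the main theorems. Section \ref{sec:eff} draws the consequences of effectivity, and Section \ref{sec:heights} proves the rigidity of points of small height. The cover is built in Section \ref{sec:cover}, and the theorems valid in all genera follow in Section \ref{sec:genus}. In Section \ref{sec:mono} we compute a monodromy group and finish the elliptic case. Section \ref{sec:double}, which is independent of the others, treats double covers.

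\section{Fibred surfaces and the main theorems}\label{sec:theorems}
Let $k$ be a field of characteristic $p\geq 0$, with algebraic closure $\bar k$. The base curves $A,B,C$ are regular, integral, projective and geometrically reduced over $k$. Degrees and intersection numbers are taken over $k$. A {\em cover} is a finite separable morphism of base curves; it may enlarge the field of constants.

A {\em fibration of genus $g\geq 1$} is a relatively minimal, flat morphism $\pi:X\to C$ from a regular projective surface, whose generic fibre is smooth and geometrically connected of genus $g$. When $g=1$ we require, as in \cite{RS}, a zero section $O$ and a $j$-invariant transcendental over $k$, and we speak of an {\em elliptic surface}.

\subsection{Base change}
For a cover $b:B\to C$, let $X_B$ be the minimal regular model of the generic fibre over $k(B)$. The fibration is {\em semistable} if its geometric fibres are reduced with at worst nodes. In that case $X_B$ is the minimal resolution of $X\times_CB$, and it is again semistable \cite[Chapter 10]{Liu}. We write $b^*$ for pullback along $X_B\to X$. It takes sections to sections, and it preserves the relative dualizing class $\omega$.

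A singular fibre is {\em split} if its components, nodes and branches are rational. At a place of ramification index $e$ above a split fibre, each edge of the dual graph is subdivided into $e$ edges.

\subsection{N\'eron-Severi group}
Let $NS(X)$ be the lattice of divisors modulo numerical equivalence. The {\em fibre class} $F\in NS(X)\otimes\Q$ is the class of the fibre over any place $v$, divided by $\deg v$. Thus $Z\cdot F$ is the degree of $Z$ on the generic fibre.

\begin{definition}
A bijective isometry $NS(X)\to NS(X')$ is {\em effective} if it maps the set of classes of effective divisors onto the corresponding set for $X'$.
\end{definition}

\subsection{An effective Torelli theorem after one base change}
Our main result is the following.

\begin{theorem}\label{main}
Let $X\to C$ be a semistable elliptic surface over an arbitrary field. There is a cover $B\to C$ with the following property. For every semistable elliptic surface $X'\to C$, every effective isometry
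\[\phi:NS(X_B)\to NS(X'_B)\]
is induced by a unique isomorphism $X_B\to X'_B$ over $B$. This isomorphism is the base change of an isomorphism $X\to X'$ over $C$, followed by translation by a section of $X'_B$.
\end{theorem}

\subsection{Fibrations of arbitrary genus}
In every genus, one cover controls the isometry on the classes that come from $X$.

\begin{theorem}\label{genus}
Let $X\to C$ be a semistable fibration of genus $g\geq1$ with a section, over an arbitrary field. There is a cover $b:B\to C$ with the following property. Let $X'\to C$ be any semistable fibration of genus $g$, and let $\phi:NS(X_B)\to NS(X'_B)$ be an effective isometry preserving the fibre class. Then there is an isomorphism $\theta:X\to X'$ over $C$ whose base change, followed by a translation if $g=1$, agrees with $\phi$ on $b^*NS(X)$ and on all vertical curves.
\end{theorem}

This gives the universal theorem with no restriction on the genus, the field or the reduction.

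\begin{theorem}\label{universal}
Let $X,X'\to C$ be fibrations of genus $g\geq1$ over an arbitrary field. Suppose that an effective isometry $\phi_B:NS(X_B)\to NS(X'_B)$ is given for each cover $B$ over which both are semistable. Assume that these isometries commute with pullback along all $C$-morphisms of such covers. Then there is a unique isomorphism $X\to X'$ over $C$ inducing every $\phi_B$.
\end{theorem}

For semistable elliptic surfaces over a field which is finitely generated or of characteristic zero, this is \cite[Theorem 2]{RS}, without the quadratic extension allowed there.

\subsection{A non-effective Torelli theorem after a double cover}
The next statement should be compared with \cite[Theorem 3]{RS}, which uses all covers.

\begin{theorem}\label{double}
Let $X\to C$ be a semistable elliptic surface over an algebraically closed field. There is a cover $B\to C$ of degree two with the following property. If $X'\to C$ is a semistable elliptic surface, and some isometry $NS(X_B)\to NS(X'_B)$ preserves the fibre class, then $X'\cong X$ over $C$.
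\end{theorem}

\begin{example}
Complex rational elliptic surfaces with twelve nodal fibres have eight moduli, and all have the same lattice and fibre class (compare \cite[Section 2]{RS}). So the degree in Theorem \ref{double} cannot be lowered. On a product $E_0\times C$, with $E_0$ an elliptic curve, translations by points of $E_0$ act trivially on all the lattices. So the condition on $j$ cannot be dropped in genus one. No such condition is needed for $g\geq2$.
\end{example}

\begin{remark}
For $g\geq 2$ we do not know whether $B$ in Theorem \ref{genus} can be chosen so that $\theta$ induces $\phi$ on the whole of $NS(X_B)$.
\end{remark}

\section{Effectivity}\label{sec:eff}
An integral curve on a surface is {\em negative} if its self-intersection is negative. A section $R$ has $R^2=-\omega\cdot R$. On an elliptic surface this number is negative and independent of $R$. We begin with the indecomposability argument of \cite[Section 6]{RS}.

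\begin{lemma}\label{neg}
Let $\phi:NS(Y)\to NS(Y')$ be an effective isometry, where $Y,Y'$ are fibrations with fibre classes $F,F'$.
\begin{enumerate}
\item The map $\phi$ gives a bijection of negative curves. If $\phi(F)=F'$, it gives bijections of negative sections and of components of reducible fibres.
\item If $Y$ and $Y'$ have sections and $\phi(F)\cdot F'=0$, then $\phi(F)=F'$.
\end{enumerate}
\end{lemma}
\begin{proof}
An effective divisor in the class of a negative curve meets that curve negatively, so contains it, and so equals it. Hence the negative curves correspond to the effective classes of negative square which are not sums of two nonzero effective classes. The two kinds of curves in (1) are the negative curves of degree $1$ and $0$ on $F$.

In (2), the Hodge index theorem shows that $\phi(F)$ is a positive multiple of $F'$. Both classes pair with $NS(Y')$ onto $\Z$, so they are equal.
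\end{proof}

We next give conditions under which the fibre class is always preserved. The idea that disjoint divisors define a fibration is taken from \cite{To, BPS}.

\begin{proposition}\label{fibre}
Let $Y,Y'$ be semistable elliptic surfaces over a geometrically integral curve $B$. Suppose that $Y$ has infinitely many sections, and has reducible fibres over seven places of the same degree $\nu$. Suppose also that the normalization $\bar B$ of $B\otimes\bar k$ has gonality greater than $\nu$. Then every effective isometry $\phi:NS(Y)\to NS(Y')$ preserves the fibre class.
\end{proposition}
\begin{proof}
By Lemma \ref{neg}, it is enough to rule out $\phi(F)\cdot F'>0$. Assume this inequality, and let $\pi':\bar Y'\to\bar B$ be the minimal model over $\bar B$. Apply $\phi$ to the components of the seven fibres, and pull back along $\bar Y'\to Y'$. We obtain disjoint effective divisors $G_1,\dots,G_7$ of class $\nu\phi(F)$, each with a horizontal component.

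Numerically trivial divisor classes on $\bar Y'$ come from ${\rm Pic}^0(\bar B)$ \cite[Sections 3, 4]{Sh2}. Thus $G_1-G_2\sim\pi'^*\xi$ for some $\xi$. This class is trivial on a horizontal component of $G_3$, so taking a norm shows that $\xi$ is torsion. Hence a multiple of $G_1$ moves in a pencil without base points. Let $\varphi$ be the morphism with connected fibres given by its Stein factorization. It is not constant on the fibres of $\pi'$. Its target is $\PP^1$, because ${\rm Pic}^0(\bar Y')$ comes from $\bar B$. By Zariski's lemma, each $G_i$ is a positive rational combination of fibres of $\varphi$.

We claim that $\varphi$ has at most six multiple fibres. Restrict $\varphi$ to a general fibre of $\pi'$, and apply the Hurwitz formula to the separable part of this map. It shows that at most four multiplicities have a prime factor different from $p$.

Suppose that $p>0$ and that three fibres, say over $0,1,\infty$, are divisible by $p$. Their quotients by $p$ are numerically equivalent, hence linearly equivalent on the generic fibre of $\pi'$. So $\varphi=\alpha u^p$ and $1-\varphi=\beta w^p$, with $\alpha,\beta\in\bar k(\bar B)$ and $u,w\in\bar k(\bar Y')$. Differentiating gives $u^pd\alpha+w^pd\beta=0$. If $d\alpha\neq0$, then $\varphi/(1-\varphi)=-\alpha\,d\beta/(\beta\,d\alpha)$ lies in $\bar k(\bar B)$, which is false. If $d\alpha=0$, then $\varphi$ is a $p$-th power, which is impossible for a Stein factorization. This proves the claim.

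Some $G_i$ therefore contains a whole fibre of $\varphi$. For a section $R$ of $Y$ we have $\phi(R)\cdot G_i=\nu$. There are only finitely many vertical negative curves, so we may choose $R$ with $\phi(R)$ horizontal. A horizontal component of its pullback then dominates $\bar B$, and has degree between $1$ and $\nu$ over $\PP^1$. Gonality does not increase under dominant maps, so this is a contradiction.
\end{proof}

\section{Heights and ramification}\label{sec:heights}
Let $K=k(A)$. We write $h$ for the Weil height on projective space over $\bar K$. It is normalized so that, for $y\in K$, the height $h(y)=h(1:y)$ is the degree of the polar divisor of $y$. A local extension is called {\em totally ramified} if its ramification index equals its degree.

In the next two statements, $L/K$ is separable of degree $d$, and $0\leq m<d$. We are given a nonempty finite set $\Sigma$ of places of $K$. Above each $v\in\Sigma$ there is assumed to be a place $w$ with $L_w/K_v$ totally ramified of degree at least $d-m$. Put
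\[T=\frac{\deg\Sigma}{2d}.\]

\subsection{A determinant inequality}
\begin{lemma}\label{det}
If $y_1,\dots,y_r\in L$ are linearly independent over $K$, then
\[h(y_1:\dots:y_r)\geq(r-2m-1)T.\]
In particular, if $d>2m+1$ and $L=K(y)$, then $h(y)\geq T/(2m+1)$.
\end{lemma}
\begin{proof}
We may assume $r>2m+1$. Choose $K$-embeddings $\sigma_1,\dots,\sigma_r$ of $L$ into its Galois closure $M$ such that $\Delta=\det(\sigma_iy_j)\neq0$. Normalize each valuation $u$ of $M$ to extend the normalized valuation $v$ of $K$ below it, and put
\[\epsilon_u=u(\Delta)-\sum_i\min_ju(\sigma_iy_j)\geq0.\]
By the product formula, $r\,h(y_1:\dots:y_r)$ is a weighted sum of the $\epsilon_u$, in which the weights above $v$ add up to $\deg v$.

Let $u$ lie above $v\in\Sigma$. At most $m$ of the $d$ embeddings of $L$ induce a place other than $w$. So we can select $r-m$ rows which induce $w$. Divide all the $y_j$ by one of least valuation at $w$; this does not change $\epsilon_u$. The $y_j$ are then polynomials in a uniformizer $\varpi$ of $L_w$, with coefficients integral in $K_v$. Every maximal minor of the selected rows is therefore divisible by the Vandermonde determinant of the corresponding $\sigma_i\varpi$. As $u(\sigma_i\varpi)\geq1/d$, Laplace expansion gives $\epsilon_u\geq\binom{r-m}{2}/d$. Hence
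\[r\,h(y_1:\dots:y_r)\geq(r-m)(r-m-1)T\geq r(r-2m-1)T.\]
For the last assertion, apply this to $1,y,\dots,y^{2m+1}$.
\end{proof}

\subsection{Rigidity of points of small height}
Put $\mu=3$ if $g=1$, and $\mu=6g-6$ if $g\geq2$. Let $l=\mu-g$. Since $\mu\geq2g+1$, a complete linear system of degree $\mu$ embeds a curve of genus $g$ in $\PP^l$. The image is projectively normal, and is cut out by forms of degree at most $\mu$.

\begin{proposition}\label{rigid}
There is a constant $d_0(g,m)$ such that the following holds for $d\geq d_0(g,m)$. Let $Y_1,Y_2\subset\PP^l_K$ be smooth, geometrically connected curves of genus $g$, embedded as above. Let $P_i\in Y_i(L)$ satisfy $K(P_i)=L$ and $h(P_i)\leq\frac32\mu T$. Then there is a $K$-isomorphism $Y_1\to Y_2$ taking $P_1$ to $P_2$.
\end{proposition}
\begin{proof}
Choose $n$ with
\[2(\mu n+1-g)-2m-1>\tfrac32\mu(n+1).\]
Put $e=\max(\mu ln,\,(ln)^2+1)$ and $d_0=\mu e+1$. The closed point $P_i$ has degree $d$. So by B\'ezout's theorem, a form over $K$ of degree at most $e$ which vanishes at $P_i$ vanishes on $Y_i$. In particular we can write $P_2=(1:y_1:\dots:y_l)$.

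Choose $\mu n+1-g$ monomials $M_a$ of degree $n$ which are linearly independent on $Y_1$. For fixed $j$, the tuple formed by all $M_a(P_1)$ and all $y_jM_a(P_1)$ has height at most
\[nh(P_1)+h(P_2)\leq\tfrac32\mu(n+1)T.\]
By Lemma \ref{det}, its entries are linearly dependent. Thus $U_j(P_1)=y_jV_j(P_1)$ for forms $U_j,V_j$ of degree $n$, not both zero on $Y_1$. Here $V_j(P_1)\neq0$, since otherwise both would vanish on $Y_1$.

The map $\theta=(1:U_1/V_1:\dots:U_l/V_l)$ is given by forms of degree $ln$, not all zero at $P_1$, and it takes $P_1$ to $P_2$. The equations of $Y_2$ pull back to forms of degree at most $e$ vanishing at $P_1$. So $\theta$ maps $Y_1$ to $Y_2$. By symmetry we get $\theta':Y_2\to Y_1$ taking $P_2$ to $P_1$. The identity $\theta'\theta={\rm id}$ is expressed by forms of degree $(ln)^2+1$ which vanish at $P_1$, so it holds on $Y_1$. Hence $\theta$ is an isomorphism.
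\end{proof}

\subsection{Heights and intersection numbers}
On a semistable fibration, put $H=3\omega$ if $g\geq2$, and $H=3(\omega+O)$ if $g=1$. This class has degree $\mu$ on the fibres, and it commutes with base change. For a section $R$,
\begin{equation}\label{HR}
H\cdot R=\begin{cases}-3R^2&\text{if }g\geq2,\\ 3(R\cdot O-R^2)&\text{if }g=1.\end{cases}
\end{equation}

\begin{lemma}\label{height}
There is a constant $c_0$, depending only on $A$, with the following property. For every semistable fibration $\pi:Y\to A$, there is an embedding of $Y_K$ by $|H|$ such that
\[h(Q)\leq (H\cdot Q)/d+c_0\]
for every cover $B\to A$, of any degree $d$, and every section $Q$ of $Y_B$.
\end{lemma}
\begin{proof}
The bundle $\cW=\pi_*\cO(H)$ is nef. For $g\geq2$ this is Koll\'ar's theorem that $\pi_*\omega^{n}$ is nef for a family of stable curves and $n\geq2$, in every characteristic \cite[Section 4]{Ko}. For $g=1$, the bundle has a filtration with quotients $\lambda^3,\lambda,\cO$, where $\lambda=\pi_*\omega$ has positive degree.

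Fix a place $v$, and a divisor $G$ on $A$ of degree $c_0>\deg\omega_A+\deg v$. By duality, $H^1(\cW(G-v))=0$. So $H^0(\cW(G))$ contains a basis of the generic fibre of $\cW$, which we take as coordinates. Along $Q$ they become sections of a line bundle of degree $H\cdot Q+dc_0$ on $B$, and the bound follows.
\end{proof}

We shall also use the standard fact that on a fixed curve over $K$, the heights attached to any two divisors of positive degree bound each other linearly. It implies that a fixed fibration has only finitely many negative sections with $H\cdot R\leq c$. Indeed these have bounded degree for each ample class, so they lie in finitely many numerical classes.

\section{Construction of the base change}\label{sec:cover}
Let $X\to C$ be a semistable fibration with a section $O$. Replacing $k$ by the field of constants of $C$ rescales all intersection numbers by one factor. So we assume that $C$ is geometrically integral. We construct covers $B\to A\to C$.

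\subsection{A preliminary cover}
\begin{proposition}\label{prep}
There are a cover $A\to C$, and a finite set $\cR$ of at least $2g+7$ negative sections of $X_A$, with the following properties.
\begin{enumerate}
\item The cover has no nontrivial \'etale subcover.
\item The pullback of $NS(X)$ lies in the $\Q$-span of $\cR$ and the vertical curves. If $g=1$, then $X_A$ has infinitely many sections.
\item Each singular fibre is split. Its dual graph is a subdivision of a graph without loops or multiple edges, each vertex of which is a component met by a member of $\cR$.
\item The numbers $\delta_v$ of nodes of the singular fibres are pairwise distinct. The number of singular fibres is odd or zero.
\end{enumerate}
\end{proposition}
\begin{proof}
Property (1) is preserved under composition of covers, so we may proceed in steps. At each step, $K$ denotes the current function field. By weak approximation and Krasner's lemma, we can prescribe the completions of a separable extension of given degree at finitely many places. Total ramification at one further place then ensures (1).

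In the first step we use this to make every singular fibre split, with a rational smooth point on each component. We take the ramification indices at the singular places to be at least three. The dual graphs then have no loops or multiple edges.

For the second step, let $M$ be a divisor on $X_K$, and let $n$ be a large prime. Consider the linear system $|M+(n-\deg M)O|$. We impose the following conditions on an \'etale member $Z$.
\begin{itemize}
\item[(i)] At each singular place $v$, every component of the fibre is met by a $K_v$-point of $Z$.
\item[(ii)] At a place $v_1$, inertia acts on $Z$ through a transposition.
\item[(iii)] At a place $v_2$, some point of $Z$ is very close to $O$.
\end{itemize}
Each is an open condition over the completion concerned. Conditions (i) and (iii) are nonempty, because the system stays very ample after the required points are subtracted. For (ii), take a function $y$ whose polar divisor is a member $2O+Z_0$ of the system, with $Z_0$ \'etale and disjoint from $O$. Let $v_1$ be a place of good reduction for these data. Then an \'etale fibre $y^{-1}(f)$ with $v_1(f)=-1$ satisfies (ii).

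The universal divisor of the system is integral, and $K$ is Hilbertian. Hilbert sets are dense with respect to any finite set of places \cite[Lemma 3.4]{Ge}. So there is an irreducible $Z$ satisfying (i)--(iii). Its Galois group is transitive of prime degree and contains a transposition, so it is $S_n$. It is generated by inertia groups, so the splitting field satisfies (1). By (iii), the conjugate points of $Z$ have large height. They therefore give negative sections, of infinite order if $g=1$.

We carry this out first for $M=0$, which gives (3). We then repeat it, without (i), for the restrictions of divisors generating $NS(X)$. Taking for $\cR$ all the sections obtained, we get (2).

In the last step we take a cover of some large degree. Above one singular place we prescribe three totally ramified local extensions, and above each of the others we prescribe two. If their degrees avoid finitely many linear relations, the numbers of nodes become distinct. This gives (4).
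\end{proof}

From now on $K=k(A)$. By (1), the curve $A$ is geometrically integral. We enlarge $\cR$ to the finite set of all negative sections with $H\cdot R\leq c$, for a large $c$. If $g=1$, we take $c$ so large that $\cR$ generates the Mordell-Weil group. Choose distinct negative sections $R_0,\dots,R_s$ which include all of $\cR$. If $g=1$, we arrange that $R_s=O$ and that $s$ is even.

\subsection{A function on the generic fibre}
Choose primes $m_1<\dots<m_s$ different from $p$, each sufficiently large in terms of the preceding ones. Put
\[D=\sum_{i=1}^sm_iR_i,\qquad d=\sum_{i=1}^sm_i,\qquad m=d-m_s.\]
We may assume the following.
\begin{itemize}
\item[(D1)] The prime $m_1$ exceeds $2g$, and exceeds $\delta_v$ and $\deg v$ for all singular places $v$. In particular the numbers $m_i\delta_v$ are pairwise distinct.
\item[(D2)] $d>2m+1$ and $d\geq d_0(g,m)$.
\item[(D3)] The numbers $D\cdot R_0,\dots,D\cdot R_s$ are pairwise distinct.
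\item[(D4)] $D\cdot(R_1-R_s)$ is not divisible by $d$.
\item[(D5)] If $g=1$, then $D\cdot O<D\cdot R$ for every section $R\neq O$ of $X_A$.
\end{itemize}
For (D3), note that if $i\geq1$ and $i\neq j$, then $m_i$ has a negative coefficient in the linear form $D\cdot(R_i-R_j)$. For (D4), the number in question is congruent modulo $d$ to $\sum_{i<s}m_i(R_i-R_s)\cdot(R_1-R_s)$. This sum does not involve $m_s$, and $m_1$ has a negative coefficient in it. For (D5), we have $D\cdot R\geq m\,O^2$, whereas $D\cdot O\to-\infty$ as $m_s\to\infty$.

The system $|D-(d-2g)R_0|$ on $X_K$ has degree $2g$, so it has no base points. Hence there is $x\in K(X_K)$ with
\[\dv(x)=(d-2g)R_0+D_0-D,\]
where $D_0$ is effective and avoids all the $R_i$. Let $S$ be a nonempty finite set of places containing the singular ones. We take it so large that, outside $S$, the divisor of $x$ on $X_A$ has no vertical part and the closures of $D_0,R_0,\dots,R_s$ are disjoint.

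\subsection{The cover $B$}
For $i\geq1$ write $1/x=c_iz_i^{m_i}+\cdots$, where $z_i$ is a local parameter of $X_K$ at $R_i$. For each $v\in S$ choose a sufficiently large integer $n_v$, with $n_v\not\equiv v(c_i)\pmod{m_i}$ for all $i$. Fix $f_0\in K^*$ with $v(f_0)=-n_v$ for $v\in S$. Let $S_0$ be the support of $\dv(f_0)$; it contains $S$.

\begin{definition}
A function $f\in K^*$ is {\em admissible} if $\dv(f/f_0)$ has all multiplicities $\pm1$, and its support $\Sigma$ is nonempty, \'etale over $k$ and disjoint from $S_0$. We then put $N=h(f)$, so that
\begin{equation}\label{T}
T=\frac{\deg\Sigma}{2d}=\frac{N-h(f_0)}{d}.
\end{equation}
\end{definition}

There are admissible functions with $N$ arbitrarily large. One can take $f_0a(t)/b(t)$, where $t$ is a separating element of $K/k$, and $a,b$ are coprime separable polynomials of equal degree whose roots avoid a finite set.

\begin{lemma}\label{L}
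Let $f$ be admissible.
\begin{enumerate}
\item The fibre $x^{-1}(f)$ is a single closed point. Its residue field $L$ is separable of degree $d$ over $K$, with no proper intermediate field.
\item Above each $v\in\Sigma$ there is a totally ramified local extension of degree at least $d-m$.
\item Above each $v\in S$ there are exactly $s$ places. They are totally ramified, of degrees $m_1,\dots,m_s$.
\item Let $b:B\to A$ correspond to $L$, and let $P$ be the tautological section of $X_B$. For every divisor $Z$ on $X_A$,
\begin{equation}\label{PZ}
P\cdot b^*Z=(D+NF)\cdot Z.
\end{equation}
\end{enumerate}
Assertions {\rm (1)} and {\rm (2)} persist after extending the constants to $\bar k$.
\end{lemma}
\begin{proof}
Let $v\in S$. By the Newton polygon, $x=f$ has $m_i$ solutions near $R_i$, with $v(z_i)=(n_v-v(c_i))/m_i$. This number has denominator $m_i$, and $\sum m_i=d$. This gives the local structure in (3). At a pole of $f$ in $\Sigma$ we get the same structure, since the equation near each $R_i$ is Eisenstein. At a zero of $f$ in $\Sigma$, the equation near $R_0$ is Eisenstein of degree $d-2g$. This gives (2).

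The structure at a pole shows that $x^{-1}(f)$ is \'etale, and that all its points have degree at least $m_1>2g$. The structure at a zero shows that one point has degree at least $d-2g$. So there is only one point. Suppose $K\subsetneq K'\subset L$. Then $[L:K']\leq d/2<m_s$, so the prime ramification index $m_s$ occurs already in $K'/K$. Hence $[K':K]>d/2$, and $K'=L$. These arguments use only the places of $\Sigma$, which is \'etale over $k$, so they apply over $\bar k$ as well.

Finally, for every component $\Theta$ of the fibre at any place $v$, we have ${\rm ord}_\Theta(x-f)=\min(0,v(f))$. For $v\in S$ this holds because $n_v$ is large. For $v\notin S$ it holds because $x$ is nonconstant on the fibre. So the image of $P$ in $X_A$ is linearly equivalent to $D+\pi^*(f)_\infty$. The projection formula gives (4).
\end{proof}

\section{Proofs of Theorems \ref{genus} and \ref{universal}}\label{sec:genus}
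We keep the notation of Section \ref{sec:cover}.

\begin{proposition}\label{core}
There is $N_1$ such that the following holds for every admissible $f$ with $N\geq N_1$. Let $X'\to C$ be a semistable fibration of genus $g$. Let $\phi:NS(X_B)\to NS(X'_B)$ be an effective isometry which preserves the fibre class and, if $g=1$, the zero section. Then there is an isomorphism $\theta:X\to X'$ over $C$ which agrees with $\phi$ on $P$, on $\cR$ and on all vertical curves.
\end{proposition}
\begin{proof}
For $g\geq2$, Equation (\ref{PZ}) gives $P^2=-D\cdot\omega-(2g-2)N$. So $P$ is negative for large $N$, in every genus. By Lemma \ref{neg}, $Q=\phi(P)$ and the $\phi(R_i)$ are sections. By (\ref{HR}), $\phi$ preserves their degrees with respect to $H$. Lemma \ref{height} and (\ref{PZ}) give
\[h(\phi(R_i))\leq H\cdot R_i+c_0,\qquad h(P),\ h(Q)\leq\frac{\mu N+D\cdot H}{d}+c_0,\]
where the intersection numbers are taken on $X_A$. These bounds do not depend on $X'$ or $\phi$. By (\ref{T}), we can choose $N_1$ so that the first bound is less than $T/(2m+1)$ and the second is at most $\frac32\mu T$.

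There is no field strictly between $K$ and $L$. So Lemma \ref{det} shows that each $\phi(R_i)$ is defined over $K$. If $Q$ were also defined over $K$, then
\[D\cdot(R_1-R_s)=Q\cdot(\phi(R_1)-\phi(R_s))\]
would be divisible by $d$, contrary to (D4). Hence $K(Q)=L$. Proposition \ref{rigid} now gives an isomorphism $\theta:X_K\to X'_K$ with $\theta(P)=Q$. It extends to the minimal models. Put $\psi=\theta_*^{-1}\phi$. This is an effective isometry of $NS(X_B)$ fixing $F$ and $P$.

Let $R\in\cR$. Then $\psi(R)$ is a section defined over $K$, and $P\cdot\psi(R)=P\cdot R$. By (\ref{PZ}), $D\cdot\psi(R)=D\cdot R$. If $g=1$, then (D5) gives $\psi(O)=O$, so $\theta$ preserves the zero section. In every genus, (\ref{HR}) now shows that $\psi(R)\in\cR$. By (D3), $\psi(R)=R$.

The singular fibres of $X_B$ are reducible, and $\psi$ permutes them, inducing isomorphisms of their dual graphs. By Lemma \ref{L}(3), these graphs have $m_i\delta_v$ edges. So by (D1) each fibre is mapped to itself. The components met by $\cR$ are fixed. By Proposition \ref{prep}(3), all components are then fixed.

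It remains to descend $\theta$ to $C$. Its field of definition is unramified over $k(C)$. For $g\geq2$ this holds because the scheme of isomorphisms between two stable curves is finite and unramified over the base \cite[Theorem 1.11]{DM}. For $g=1$ the field is at most quadratic. If it were ramified, an inertia element would act on the two Tate modules by opposite matrices, both unipotent, which is impossible. By Proposition \ref{prep}(1), $\theta$ is defined over $k(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Take $B$ as in Proposition \ref{core}. If $g=1$, then $\phi(O)$ is a section, and we compose $\phi$ with the translation taking it to the zero section. Now apply Propositions \ref{core} and \ref{prep}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $A$ be a cover over which both fibrations are semistable and have sections. We first repeat the divisibility argument of \cite[Section 3.3]{RS}. A fixed fibre of $X_A$ becomes divisible by any given integer after a suitably ramified base change. By compatibility, the degree on the generic fibre of its image under $\phi_A$ is divisible by every integer. So this degree is zero, and $\phi_A$ preserves the fibre class by Lemma \ref{neg}. The same holds over every cover of $A$.

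Apply Theorem \ref{genus} to $X_A\to A$. If $g=1$, the translation that occurs is by $\phi_B(O)=b^*\phi_A(O)$, which is defined over $A$. As $b^*$ is injective, $\phi_A$ is induced by an isomorphism $\theta_A:X_A\to X'_A$.

By Proposition \ref{prep}, $X_A$ has more than $2g+2$ negative sections once $A$ is large enough. A nontrivial automorphism of a curve of genus $g$ has at most $2g+2$ fixed points. So $\theta_A$ is then unique. It follows that these $\theta_A$ commute with base change, and with the Galois group when $A\to C$ is Galois. They descend to an isomorphism of the generic fibres over $k(C)$, and hence to an isomorphism $X\to X'$. This induces every $\phi_B$, since pullback is injective.
\end{proof}

\section{Monodromy: Proof of Theorem \ref{main}}\label{sec:mono}
Let $g=1$ and $E=X_K$, with the notation of Section \ref{sec:cover}. We must choose $f$ so that the classes in Proposition \ref{core} span $NS(X_B)\otimes\Q$.

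If $k$ is finite, we allow ourselves to replace $A$ by a constant extension of large prime degree, and we measure degrees over the new field. This changes neither $E(K)$ nor the set of singular places. So $D$, $x$, $f_0$ and $N_1$ keep their properties. Proposition \ref{core} also remains valid, because an extension of $k(C)$ of degree at most two, contained in an odd degree extension of $K$, is contained in $K$.

\begin{proposition}\label{rank}
With this convention, there are admissible functions $f$, with $N$ arbitrarily large, such that $E(L)\otimes\Q$ is spanned by $E(K)$ and $P$.
\end{proposition}

\subsection{The family}
Fix a large integer $J$, which will be an absolute constant. Let $A^\circ$ be the smooth locus of $A-S_0$, and let $\cE\to A^\circ$ be the restriction of $X_A$. Then $x$ defines a finite morphism $\cE\to\PP^1\times A^\circ$.

Let $G$ be a divisor of large degree supported on $S$, and put $\Gamma=H^0(A,\cO(G))$. The values of an element of $\Gamma$ at any $J$ points of $A^\circ$ can be prescribed. By Bertini's theorem, $f=f_0a/b$ is admissible for $(a,b)$ in a dense open subset $U$ of the affine space $\Gamma\times\Gamma$, and $N=h(f_0)+\deg G$. We also write $f$ for the point $(a,b)$.

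Spread these data out over a normal, finitely generated subring $\Lambda\subset k$. We choose its fraction field $k_0$ to be infinite, unless $k$ is algebraic over a finite field. After localizing, the properties above hold on every fibre, the $R_i$ are disjoint, the $j$-invariant is nonconstant, and the $m_i$ and a prime $\ell$ are invertible.

Let $V$ be the rational $\ell$-adic Tate module of $\cE$. It has weight $-1$, and its geometric monodromy is open in $SL_2$. The curves $bx=f_0a$ in $\cE$ form a family over $U$. Let $\tau$ be the projection to $U$ of the smooth locus of this family, and put
\[\cH={\rm im}(R^1\tau_!V\to R^1\tau_*V).\]
After shrinking $U$, this sheaf is lisse and commutes with base change \cite{De1}. Its stalk at $f$ is $H^1(\bar B,j_*V)$, where $j_*V$ is the middle extension. It is pure of weight zero \cite{De2}, and it carries a nondegenerate symmetric pairing. The cycle class map embeds $E(L)\otimes\Q$ in this stalk, compatibly with traces and, up to sign, with the height pairing.

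The trace of $P$ is $\sum m_iR_i\in E(K)$, which is independent of $f$. So $dP-{\rm Tr}\,P$ has positive height for large $N$. Hence there is an orthogonal decomposition
\begin{equation}\label{decomp}
\cH=H^1(\bar A,j_*V)\oplus\Q_\ell\,(dP-{\rm Tr}\,P)\oplus\cV.
\end{equation}
The rank $n$ of $\cV$ grows with the genus of $B$, so we may assume $n\geq3$. The characteristic polynomials of Frobenius on $\cV$ have rational coefficients, being quotients of $L$-functions. It suffices to find $f$ for which $E(L)$ has zero projection to $\cV_f$.

\subsection{Moments}
\begin{lemma}\label{big}
On a nonempty fibre of $U$ over a closed point of ${\rm Spec}\,\Lambda$, the geometric monodromy group of $\cV$ contains $SO(\cV)$.
\end{lemma}
\begin{proof}
Let $\F_q$ run over the extensions of the residue field. For $v\in A^\circ(\F_q)$, put $a_v=q+1-\#\cE_v(\F_q)$. Let $r_v$ be the number of points of $\cE_v(\F_q)$ at which $x=f(v)$. The kernel of $R^1\tau_!V\to\cH$ has negative weights, and $R^2\tau_!V=0$. So by the trace formula, the trace $t(f)$ of Frobenius on $\cV_f$ is
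\[t(f)=-\frac1q\sum_va_v(r_v-1)-1+O(q^{-1/2}).\]

Choose $(a,b)$ uniformly at random in $(\Gamma\times\Gamma)(\F_q)$. Unless $a(v)=b(v)=0$, the value $f(v)$ is uniform in $\PP^1(\F_q)$, and $r_v$ has mean $\bar r_v=1-a_v/(q+1)$. Put $Z_v=-a_v(r_v-\bar r_v)/q$, with $Z_v=0$ in the excluded case. Since $V$ is geometrically irreducible, $\sum a_v^2=q^2+O(q^{3/2})$. Therefore
\[t(f)=\sum_vZ_v+O(q^{-1/2})\qquad(f\in U(\F_q)).\]
The $Z_v$ have mean zero and size $O(q^{-1/2})$, and any $J$ of them are independent.

The inertia of $x:\cE_v\to\PP^1$ at infinity is generated by a product of disjoint cycles of lengths $m_1,\dots,m_s$. So the geometric monodromy group of $x$ contains a cycle of prime length $m_s$, with $d/2<m_s<d$. It is therefore primitive, and doubly transitive by Jordan's theorem. Thus $\cE_v\times_{\PP^1}\cE_v$ has exactly two components, both geometrically irreducible. By the Weil bound, $r_v$ has variance $1+O(q^{-1/2})$. It follows that the sum of the variances of the $Z_v$ tends to $1$.

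Expand the mean of $(\sum Z_v)^i$ for $i\leq J$. Terms in which some index occurs once vanish. Those in which some index occurs three or more times contribute $O(q^{-1/2})$. So these moments tend to those of a standard Gaussian variable. The complement of $U$ has probability $O(1/q)$. By the Cauchy-Schwarz inequality, the moments of $t$ on $U(\F_q)$ of order at most $J/2$ have the same limits.

By Deligne's theorems \cite{De2}, the geometric monodromy group $\mathbf G$ is reductive, and the limit of the $i$-th moment is the dimension of the invariants in $\cV^{\otimes i}$. We now use Larsen's argument \cite{Ka}. The second moment is $1$, so $\cV$ is absolutely irreducible. The fourth moment is $3$, so the three summands of
\[\cV^{\otimes2}=\Q_\ell\oplus{\rm Sym}^2_0\cV\oplus\wedge^2\cV\]
are irreducible. The Lie algebra of $\mathbf G$ is a subrepresentation of $\wedge^2\cV$. Hence $\mathbf G$ is finite or contains $SO(\cV)$.

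Suppose that $\mathbf G$ is finite. Its normalizer in $O(\cV)$ is then finite, so each $t(f)$ is a sum of roots of unity. Being rational, it is an integer. The Taylor polynomial $p_{4i}$ of the cosine, of degree $4i$, bounds the cosine from above. So $p_{4i}(2\pi t(f))\geq1$ for all $f$. But the Gaussian mean of $p_{4i}(2\pi y)$ tends to $e^{-2\pi^2}<1$ as $i\to\infty$. This is a contradiction if $J$ is large enough.
\end{proof}

\subsection{Choice of the function}
\begin{proof}[Proof of Proposition \ref{rank}]
Suppose first that $k_0$ is infinite, and hence Hilbertian. The image $\Pi$ of $\pi_1(U)$ acting on $\cV$ is a compact $\ell$-adic Lie group, so its Frattini subgroup is open. By Hilbert irreducibility, there is $f\in U(k_0)$ for which the absolute Galois group of $k_0$ maps onto $\Pi$; see \cite[Section 10.6]{Se}. By Lemma \ref{big}, no nonzero vector of $\cV_f$ is fixed by an open subgroup. The class of each point of $E(L)$ is so fixed, and hence its projection is zero.

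Now let $k$ be algebraic over a finite field. If $k$ is infinite, let $\F_q$ run over its large finite subfields. If $k$ is finite, let $\F_q$ run over its extensions of large prime degree. Over each such field, $X_A$ has the same odd number $r$ of singular fibres, and $X_B$ has $sr$ of them. All are split.

For a semistable elliptic curve, the sign of the functional equation is $-1$ raised to the number of places of split multiplicative reduction. As $s$ is even, (\ref{decomp}) gives
\begin{equation}\label{sign}
\det(-\Fr_f\mid\cV_f)=(-1)^{sr-r-1}=1\qquad(f\in U(\F_q)).
\end{equation}

Let $Z\subset O(\cV)$ consist of the elements with at least two eigenvalues, counted with multiplicity, which are roots of unity of degree at most $n$ over $\Q$. This set is Zariski closed. It does not contain the component defined by $\det(-\gamma)=1$. By Lemma \ref{big}, the image of the geometric fundamental group is open in $O(\cV)$, since $SO(\cV)$ is semisimple. So each coset of it that meets this component contains a nonempty open set disjoint from $Z$. By Chebotarev's theorem, for large $q$ there is $f\in U(\F_q)$ with $\Fr_f\notin Z$.

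Suppose that a point of $E(L)$ has nonzero projection to $\cV_f$. The point is defined over a finite field of constants $\F_{q^i}$ to which (\ref{sign}) applies. So $\Fr_f^i$ has eigenvalue $1$, and this eigenvalue has even multiplicity. As $\Fr_f$ has a rational characteristic polynomial, it lies in $Z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $f$ as in Proposition \ref{rank}, with $N\geq N_1$ and $T\geq2m+1$. A nonconstant function $y$ on $\bar B$ has degree $d\,h(y)\geq d$. This is clear if $y$ comes from $\bar A$, and otherwise it follows from Lemmas \ref{det} and \ref{L}.

Let $v$ be a singular place of $X_A$; one exists because $j$ is nonconstant. Above it lie $s\geq7$ places of degree $\deg v<d$, each with a reducible fibre. By Proposition \ref{fibre}, $\phi$ preserves the fibre class. After a translation it also preserves the zero section.

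Proposition \ref{core} gives $\theta:X\to X'$ agreeing with $\phi$ on $P$, on $\cR$ and on the vertical curves. By Proposition \ref{rank} and the Shioda-Tate theorem, these span $NS(X_B)\otimes\Q$. So $\theta$ induces $\phi$. An automorphism over $B$ which acts trivially on $NS(X_B)$ fixes infinitely many sections, so it is the identity. This gives the uniqueness.
\end{proof}

\section{Double covers: Proof of Theorem \ref{double}}\label{sec:double}
Now let $k=\bar k$ and $K=k(C)$. Write $E$ for the generic fibre of $X$, $W$ for its Weierstrass model, and $\chi=-O^2\geq1$. The corresponding objects for $X'$ carry a prime. Let $B\to C$ be a double cover, with involution $\sigma$.

A section $Q$ of $X'_B$ is {\em narrow} if it meets the identity component of every fibre. Equivalently, it maps $B$ into the smooth locus of $W'\to C$. By \cite{Sh2}, the narrow sections form a lattice, with norm
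\begin{equation}\label{norm}
|Q|^2=4\chi'+2\,Q\cdot O'.
\end{equation}
Up to sign, this lattice is the orthogonal complement of the vertical classes in $F'^\perp/\Z F'$.

The vertical classes are spanned by the vectors of square $-2$ in $F'^\perp/\Z F'$, since every non-vertical vector has square at most $-4\chi'$. The latter is the computation of \cite[Section 3.4]{RS}: if $Q\neq O'$ and $V$ is supported on non-identity components, then $V^2+2Q\cdot V\leq0$, so $(Q-O'+V)^2\leq-4\chi'$. Therefore an isometry preserving the fibre class preserves the narrow lattice.

\subsection{The covers}
Let $G$ be a divisor on $C$ of large odd degree $N$, and let $\mathfrak d=|2O+\pi^*G|$ on $W$. This system has no base points, and $\dim\mathfrak d=2N-2\chi+1-2g(C)$. A general member $B$ is the inverse image of a section $\Gamma$ of the ruled surface $W/\pm1$, with $\Gamma^2=2N-2\chi$.

Such a $B$ avoids the nodes of the fibres. It is smooth away from the ramification curve of $W\to W/\pm1$. To be singular at a given point of that curve imposes at least two conditions, because some member coincides with the fibre near that point. So a general $B$ is smooth. It is a connected double cover of $C$, since it ramifies where it meets $O$. Let $\mathfrak d^\circ$ be a dense open set of such members.

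The inclusion of $B$ defines a narrow section $P$, with $\sigma P=-P$ and $P\cdot O=N-2\chi$. Thus $|P|^2=2N$. Since $P$ is a closed immersion, the fixed scheme of $\sigma$ has degree
\begin{equation}\label{fix}
(2P)\cdot O=4N-2\chi,
\end{equation}
where $2P$ is formed in the group law.

\subsection{Sections of a Kummer fibration}
The next lemma rests on the rigidity of rational curves on Kummer surfaces; compare \cite{Pi}.

\begin{lemma}\label{kummer}
Fix $X'$. Let $U$ be an irreducible variety of dimension greater than $N$, quasi-finite over $\mathfrak d^\circ$. Suppose that $U$ parametrizes pairs $(B,Q)$, where $Q:B\to W'$ is a $C$-morphism with $\sigma Q=-Q$. Then there are $\alpha\in{\rm Hom}_K(E,E')$ and $R\in E'(K)[2]$ such that $Q=\alpha(P)+R$ for a general member.
\end{lemma}
\begin{proof}
We may assume that $k$ is uncountable. Each pair $(P,Q)$ descends to a section $s_u$ of $Y=(W\times_CW')/\pm1$ over $C$.

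For very general $c\in C$, the curve $E_c$ has no complex multiplication. So $E_c\times E'_c$ has Picard number at most $3$. The quotient of its second cohomology by the divisor classes is thus nonzero, and $-1$ acts trivially on it. The corresponding quotient vanishes for a uniruled surface, by the argument of \cite{Sh1}. Hence $Y_c$ is not uniruled, and it contains only countably many rational curves.

As $\dim U\geq3$, every fibre of $u\mapsto s_u(c)$ has positive dimension. By Mori's bend and break argument \cite{Mo}, a section which moves while its value at $c$ stays fixed produces a rational curve in $Y_c$ through that value. So the image of $u\mapsto s_u(c)$ has dimension at most one. The sections $s_u$ therefore sweep out a surface. Let $Z$ be a resolution of it, and let $e$ be the degree of the projection $\rho:Z\to W/\pm1$.

A general $s_u$ lifts to a section $S$ of $Z\to C$. Two distinct members of this family can be made to agree at $\dim U-1$ points of $C$, so $S^2\geq N$. We also have $S\cdot\rho^*\Gamma=\Gamma^2$ and $(\rho^*\Gamma)^2=e\Gamma^2$. The Hodge index theorem gives $S^2\leq\Gamma^2/e<2N/e$. Hence $e=1$.

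Thus $Z$ is a rational section of $Y\to W/\pm1$. Such a section is the same as an odd morphism $E\to E'$. Every odd morphism has the form $\alpha+R$ with $2R=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
Let $B\in\mathfrak d^\circ$. An isometry as in the theorem gives a narrow section $Q$ of $X'_B$ with $|Q|^2=2N$. We show that for general $B$, the existence of such a section forces $X'\cong X$.

Put $Q^\pm=Q\pm\sigma Q$. If $Q$ were defined over $K$, then (\ref{norm}) would be divisible by $4$. As $N$ is odd, $Q^-\neq0$. The section $Q^-$ vanishes on the fixed scheme of $\sigma$. So (\ref{norm}) and (\ref{fix}) give
\begin{equation}\label{squeeze}
8N+4(\chi'-\chi)\leq|Q^-|^2=8N-|Q^+|^2\leq8N.
\end{equation}
In particular $\chi'\leq\chi$. Hence $W'$ belongs to a family of finite type, whose dimension $r$ is independent of $N$.

The triples $(W',B,Q)$ with $W'\not\cong W$ are parametrized by a constructible set, since $Q\cdot O'$ is bounded. Suppose that this set dominates $\mathfrak d$. Then for some fixed $W'\not\cong W$ there is an irreducible family of pairs $(B,Q)$, quasi-finite over $\mathfrak d^\circ$, of dimension at least $\dim\mathfrak d-r$. This exceeds $N$ when $N$ is large.

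By Lemma \ref{kummer} applied to $Q^-$, a general member has $|Q^-|^2=2N\deg\alpha$ for some $\alpha$. For $N\geq2\chi$, the only multiple of $2N$ allowed by (\ref{squeeze}) is $8N$. Hence $Q^+=0$, and the lemma applies to $Q$ itself. It gives $Q=\alpha'(P)+R'$, and $|Q|^2=|P|^2$ forces $\deg\alpha'=1$. So $E'\cong E$ and $W'\cong W$, a contradiction. A general member of $\mathfrak d$ therefore has the required property.
\end{proof}

\end{document}
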